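\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Generic behavior of differentially positive systems\\ without strong positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flow is differentially positive if its linearization preserves a cone field. The theorems on typical orbits of such flows, beginning with Hirsch's, require that cones be mapped strictly inside cones. We remove this requirement. On a globally orderable space-time with closed order, almost every orbit whose limit set contains no equilibrium is asymptotic to a quasi-periodic motion on a Lyapunov stable torus. If light rays do not refocus, almost every other limit set consists of equilibria and connecting null arcs. This is the alternative conjectured by Forni and Sepulchre for strictly positive systems, with tori in place of limit cycles, and the tori do occur. For an arbitrary solid cone in $\R^n$, we prove that the ergodic components of the natural measures of any monotone flow with bounded orbits have discrete spectrum.
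\end{abstract}

\section{Introduction}

A cone field $C_M$ on a manifold $M$ selects a closed convex cone $C_M(x)$ in each tangent space. Following Forni and Sepulchre \cite{FS}, a flow $\varphi_t$ is \emph{differentially positive} (DP) if
\[
d\varphi_t(x)\,C_M(x)\subset C_M(\varphi_t(x))\qquad\text{for all }x\in M,\ t\ge0 .
\]
It is \emph{strongly} differentially positive (SDP) if, for $t>0$, the nonzero vectors of each cone are sent to the interior of the image cone. A DP flow preserves the \emph{conal order}, in which $x\le y$ means that a curve tangent to the cones runs from $x$ to $y$. Two cases are basic. For a constant cone in $\R^n$, the DP flows are the classical monotone flows. For a smooth field of quadratic cones, $M$ is a space-time and the conal order is its causal order.

The main question about these systems is what their typical orbits do. Assuming a strict form of positivity, Forni and Sepulchre proposed the following answer.

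\medskip
\noindent{\bf Conjecture} (\cite{FS}). {\it Almost every $\omega$-limit set is an equilibrium, a limit cycle, or a union of equilibria and arcs connecting them.}
\medskip

On globally orderable manifolds, and under further hypotheses, Niu and Wang \cite{NW} proved that generic orbits of SDP flows converge. Niu, Wang and Zhang \cite{NWZ} obtained convergence almost everywhere; see also \cite{NWZ2} on recurrent points. These results extend Hirsch's theorem on strongly monotone flows \cite{H85,H88,EHS}. All of them, as well as variants such as \cite{YZ}, depend on some form of strong positivity. It provides a Perron--Frobenius direction and the limit set dichotomy. Without it the former need not exist, and the latter fails \cite{SW}. For systems that are merely monotone, it is known that attracting sets cannot be chaotic \cite{AHS,H19}, but this does not describe the typical orbit.

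In this paper we ask what is typical when positivity alone is assumed. The answer cannot be convergence, since a spatial rotation of Minkowski space is DP and its orbits fill tori. Our first theorem shows that, on space-times, such tori are all that has to be added to the list in the conjecture. We use the following hypotheses.

\begin{enumerate}[{\bf (H1)}]
\item $M$ is a smooth time-oriented Lorentzian manifold of dimension $n\ge2$ and $C_M$ is its field of future cones. It is globally orderable and its conal order is closed.
\item The forward orbit of every compact set has compact closure.
\item If $x\le y$ and no timelike curve runs from $x$ to $y$, then the order interval $[x,y]$ is totally ordered.
\end{enumerate}

\begin{mthm}\label{thmA}
Let $\varphi_t$ be the DP flow of a smooth vector field, and assume {\rm(H1)} and {\rm(H2)}. Then, for Lebesgue almost every $x\in M$, exactly one of the following holds.
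\begin{enumerate}[{\rm(i)}]
\item $\omega(x)$ is a Lyapunov stable torus and the orbit of $x$ is asymptotically quasi-periodic. That is, for some $1\le k\le n-1$ there are a topological embedding $h:\T^k\to M$ with Lyapunov stable image and a vector $\alpha\in\R^k$ with rationally independent entries such that
\[
d\bigl(\varphi_t(x),h(t\alpha)\bigr)\to0\qquad\text{as }t\to\infty .
\]
\item $\omega(x)$ contains an equilibrium.
\end{enumerate}
If {\rm(H3)} also holds, then {\rm(ii)} can be replaced by
\begin{enumerate}
\item[{\rm(ii$'$)}] $\omega(x)$ consists of equilibria and, possibly, of orbits that connect equilibria along null geodesics.
\end{enumerate}
If the torus in {\rm(i)} is allowed to be any Lyapunov stable almost periodic minimal set without equilibria, then the exceptional set meets every smooth timelike curve in a countable set, and it is meagre.
\end{mthm}

Hypothesis (H1) is the space-time case of the first two hypotheses of \cite{NW}. The third one there, $\Gamma$-invariance, is not needed. Hypothesis (H3) says that light rays issuing from a point do not refocus on the boundary of its future. It holds in Minkowski space and for the quadratic affine-invariant cone fields on positive definite matrices \cite{MS}. The Appendix shows that tori of every dimension up to $n-1$ occur, that the exceptional set may carry arbitrary dynamics, and that global orderability cannot be dropped. Non-expansive flows give a special class of examples, in which almost periodicity of limit sets is classical \cite{DS}. A general DP flow has no non-increasing distance, and it may well expand.

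Our second theorem concerns flat space, and puts no restriction on the shape of the cone. A \emph{natural measure} of a flow on $\R^n$ is a weak limit
\[
\mu=\lim_{k\to\infty}\frac1{T_k}\int_0^{T_k}(\varphi_t)_*\nu\,dt,\qquad T_k\to\infty,
\]
where $\nu$ is an absolutely continuous probability measure. Every physical measure is natural.

\begin{mthm}\label{thmB}
Let $C\subset\R^n$ be any solid closed convex cone with $C\cap(-C)=\{0\}$. Let $\varphi_t$ be the flow of a locally Lipschitz vector field, monotone with respect to $C$ and with bounded forward orbits. Then almost every ergodic component of every natural measure has discrete spectrum.
\end{mthm}

Each such component is therefore measurably isomorphic to a translation flow on a compact abelian group. In particular, natural measures of monotone flows have zero entropy, and a weakly mixing physical measure is a point mass.

Both proofs study the limits of an entire ordered curve of initial conditions. In place of strong positivity we use the fact that a small shift in time is dominated by a small shift along the curve. For Theorem \ref{thmA}, we measure the largest time shift that the order eventually tolerates between two orbits. This is a monotone function of the initial conditions, and we show that instability makes it jump. Light signals between neighboring limit sets then show that these sets have no small subgroups.

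Several ideas are borrowed. Counting exceptional points on an ordered curve goes back to Hirsch \cite{H88}. Sliding one solution against another is the method of Berestycki and Nirenberg \cite{BN}. Averaging over a small subgroup follows Bochner and Montgomery \cite{BM}, and light signals are used as coordinates by Hawking, King and McCarthy \cite{HKM}. Lemma \ref{criterion} is a known criterion, see for instance \cite{GR}.

We do not treat arbitrary non-constant cone fields, and we do not decide whether the connecting arcs in (ii$'$) can occur on a set of positive measure.

Section 2 fixes notation and states a key lemma. Theorem \ref{thmA} is deduced from it in Section 3, and the lemma is proved in Section 4. Section 5 proves Theorem \ref{thmB} and is independent of Sections 2--4. The Appendix contains background on space-times and the examples.

\section{Notations and preliminary results}

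In Sections 2--4 we assume (H1) and (H2), and $\varphi_t$ is the DP flow of a smooth vector field $f$. The Lorentz metric is written $\langle\cdot,\cdot\rangle$ and is negative on timelike vectors. We fix an embedding $M\subset\R^N$ and let $d$ be the induced Riemannian distance.

A piecewise smooth curve is \emph{conal} if its velocity lies in $C_M$, and \emph{timelike} if its velocity lies in $\Int C_M$. We write $x\le y$, respectively $x\ll y$, if such a curve runs from $x$ to $y$. Two points are \emph{ordered} if one is $\le$ the other. Put $[x,y]=\{z:x\le z\le y\}$. A set is \emph{order convex} if it contains $[x,y]$ whenever it contains $x$ and $y$. The manifold is \emph{globally orderable} if $\le$ is antisymmetric and every point has arbitrarily small order convex neighborhoods.

We use the following standard facts (see Appendix A.1).
\begin{enumerate}[{\rm(C1)}]
\item The relation $\ll$ is open. If $x\ll y\le z$ or $x\le y\ll z$, then $x\ll z$.
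\item A nonconstant conal curve from $x$ to $z$ with $x\not\ll z$ traces a null geodesic. Consequently, if $a\le b$, $a\ne b$, and if $b\le q_i$ and $a\not\ll q_i$ for $i=1,2$, then $q_1$ and $q_2$ are ordered.
\item Every point has arbitrarily small open order convex neighborhoods $U$ such that, for $x,y\in U$, one has $x\le y$ if and only if $\exp_x^{-1}y\in C_M(x)$. The conclusion of (H3) holds for $x,y\in U$.
\item The conal curves contained in a given compact set have uniformly bounded length.
\end{enumerate}

Let $E$ be the set of equilibria, and let
\[
\cS=\{x\in M: f(x)\notin C_M(x)\cup(-C_M(x))\}
\]
be the open set on which $f$ is spacelike. Since $d\varphi_t(x)$ is invertible, it maps the interior of a cone into the interior of a cone. Hence $\varphi_t$ preserves both $\le$ and $\ll$ for $t\ge0$.

\begin{prop}\label{basic}
\begin{enumerate}[{\rm(a)}]
\item The set $M\setminus\cS$ is forward invariant. The forward orbit of each of its points is monotone and converges to an equilibrium.
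\item Every $p\in\cS$ has a neighborhood $U$ and a number $\theta_0>0$ such that $\varphi_{\theta_1}(z)$ and $\varphi_{\theta_2}(z)$ are not ordered whenever $z\in U$ and $-\theta_0\le\theta_1<\theta_2\le\theta_0$.
\item No $\omega$-limit set contains two points with $p\ll q$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $f(\varphi_t(x))=d\varphi_t(x)f(x)$. So the forward orbit of $x\notin\cS$, or its reverse, is conal. It has finite length by (C4).

(b) The vector $(\theta_2-\theta_1)^{-1}\exp^{-1}_{\varphi_{\theta_1}(z)}\varphi_{\theta_2}(z)$ is close to $f(p)$, and so is spacelike. Apply (C3).

(c) This is Hirsch's argument. If $p\ll q$ in $\omega(x)$, there are a point $z$ on the orbit of $x$ and an open interval of times $T>0$ with $z\ll\varphi_T(z)$. For each such $T$ the sequence $\varphi_{kT}(z)$ is increasing and precompact. It converges, because the order is closed and antisymmetric. Thus $\omega(x)$ is one closed orbit with an interval of periods, that is, an equilibrium. Then $p\ll p$, which contradicts antisymmetry.
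\end{proof}

Now fix a smooth timelike curve $\gamma:J=[-1,1]\to M$, and write
\[
x_t(s)=\varphi_t(\gamma(s)),\qquad \omega_s=\omega(\gamma(s)).
\]
Our statements are local in $s$, so we may assume that $\gamma(s)=se$ in some chart. On a convex neighborhood of $\gamma(J)$ in this chart, all the cones contain a fixed ball around $e$. Also $\varphi_\theta(\gamma(s'))-\gamma(s)=(s'-s)e+O(\theta)$. Hence, for a large constant $c$, the straight segment from $\gamma(s)$ to $\varphi_\theta(\gamma(s'))$ is conal whenever $c|\theta|\le s'-s$. Applying the flow gives the \emph{sliding inequality}
\begin{equation}\label{slide}
x_t(s)\le x_{t+\theta}(s')\qquad\text{if }c|\theta|\le s'-s\text{ and }t,\,t+\theta\ge0 .
\end{equation}

\begin{defn}
A \emph{limit curve} is a map $\eta:J\to M$ that is the pointwise limit of $x_{t_k}(\cdot)$ for some sequence $t_k\to\infty$.
\end{defn}

By (H2), (C4) and Helly's selection theorem, every sequence $t_k\to\infty$ has a subsequence that defines a limit curve. A limit curve has bounded variation, and it is nondecreasing because the order is closed. It has one-sided limits $\eta(s-)\le\eta(s)\le\eta(s+)$, and $\eta(s)\in\omega_s$. For every $\theta\in\R$, the map $\varphi_\theta\circ\eta$ is again a limit curve. By \eqref{slide},
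\begin{equation}\label{slide2}
\eta(s)\le\varphi_\theta(\eta(s'))\quad\text{and}\quad\varphi_\theta(\eta(s))\le\eta(s')\qquad\text{if }c|\theta|\le s'-s .
\end{equation}

The next lemma takes over the role of the limit set dichotomy. Its proof is deferred to Section 4.

\begin{lem}\label{key}
There is a countable set $Z\subset J$, containing $\pm1$, with the following property. Let $s\notin Z$, and suppose that $\omega_s\cap E=\emptyset$ or that {\rm(H3)} holds. Then every limit curve $\eta$ with $\eta(s)\in\cS$ is continuous at $s$.
\end{lem}

\section{Proof of Theorem \ref{thmA}}

Call $s\in(-1,1)$ \emph{regular} if $\omega_s$ meets $\cS$ and every limit curve $\eta$ with $\eta(s)\in\cS$ is continuous at $s$. Let $A$ be the set of regular parameters. By Proposition \ref{basic}(a) and Lemma \ref{key}, a parameter $s\notin Z$ is regular if $\omega_s\cap E=\emptyset$. Under (H3), it is regular as soon as $\omega_s$ meets $\cS$.

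We show first that regular orbits are stable and asymptotically almost periodic, and then that almost all of them are asymptotically quasi-periodic.

\begin{lem}\label{visits}
Let $s$ be regular, let $B\subset\cS$ be compact, and let $\varepsilon>0$. There are $\rho>0$ and $t_0$ such that, whenever $t_0\le t\le t'$ and $x_t(s),x_{t'}(s)\in B$,
\[
d(z,x_t(s))<\rho\quad\Longrightarrow\quad d\bigl(\varphi_{t'-t}(z),x_{t'}(s)\bigr)<\varepsilon .
\]
\end{lem}

\begin{proof}
We claim that a limit curve with $\eta(s)\in\cS$ satisfies
\begin{equation}\label{diamond}
\eta(s-\delta)\ll\eta(s)\ll\eta(s+\delta)\qquad\text{for all small }\delta>0 .
\end{equation}
By continuity at $s$, the set $\eta([s,s+\delta])$ lies in a neighborhood $U\subset\cS$ as in (C3). By \eqref{slide2}, the interval $[\eta(s),\eta(s+\delta)]$ contains $\varphi_\theta(\eta(s+\delta/2))$ for all small $|\theta|$. By Proposition \ref{basic}(b) it is not totally ordered, so (C3) gives $\eta(s)\ll\eta(s+\delta)$. The other relation is proved in the same way.

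Suppose the lemma fails. Then there are times $t_k'\ge t_k\to\infty$, at which $x_t(s)\in B$, and points $z_k$ with
\[
d(z_k,x_{t_k}(s))\to0,\qquad d\bigl(\varphi_{t_k'-t_k}(z_k),x_{t_k'}(s)\bigr)\ge\varepsilon .
\]
We may assume that $t_k$ and $t_k'$ define limit curves $\eta$ and $\eta'$. Both are continuous at $s$. Take an open order convex neighborhood $U$ of $\eta'(s)$ of diameter less than $\varepsilon$, and a small $\delta$ with $\eta'(s\pm\delta)\in U$. By \eqref{diamond} and (C1), for large $k$,
\[
x_{t_k}(s-\delta)\le z_k\le x_{t_k}(s+\delta).
\]
Apply $\varphi_{t_k'-t_k}$. For large $k$ the images of the two outer points lie in $U$. So $\varphi_{t_k'-t_k}(z_k)$ and $x_{t'_k}(s)$ both lie in $U$, a contradiction.
\end{proof}

A forward orbit $x_t$ is \emph{uniformly stable} if for every $\varepsilon>0$ there are $\rho>0$ and $t_0$ such that $t\ge t_0$ and $d(z,x_t)<\rho$ imply $d(\varphi_T(z),x_{t+T})\le\varepsilon$ for all $T\ge0$.

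\begin{prop}\label{stable}
Let $s$ be regular. Then $\omega_s\subset\cS$, the orbit $x_t(s)$ is uniformly stable, and $\omega_s$ is Lyapunov stable. Moreover, there is a point $y(s)\in\omega_s$ with an almost periodic orbit such that $d(x_t(s),\varphi_t(y(s)))\to0$.
\end{prop}

\begin{proof}
Write $x_t=x_t(s)$ and take $p\in\omega_s\cap\cS$. Let $B_r$ denote the open ball of radius $r$ about $p$, and fix $r$ so small that $B=\overline{B_{2r}}$ is a compact subset of $\cS$. Put $P=\omega_s\cap\overline{B_r}$. Let $\rho<r$ and $t_0$ be given by Lemma \ref{visits} for $\varepsilon=r/2$.

For $z\in P$, choose $t\ge t_0$ with $d(z,x_t)<\rho$, and then $t'\ge t+1$ with $x_{t'}\in B_{r/2}$. The lemma gives $\varphi_{t'-t}(z)\in B_r$. Since $P$ is compact, there are a neighborhood $W$ of $P$ and a number $L$ such that every point of $W$ is in $B_r$ at some time in $[1,L]$. For large $t$, the condition $x_t\in B_r$ implies $x_t\in W$. Hence the orbit $x_t$ returns to $B_r$ with bounded gaps.

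It follows that the forward orbit of every point of $\omega_s$ meets $\overline{B_r}\subset\cS$. As $M\setminus\cS$ is forward invariant, $\omega_s\subset\cS$. We can now apply Lemma \ref{visits} with $B$ a compact neighborhood of $\omega_s$. This gives uniform stability, and hence the Lyapunov stability of $\omega_s$.

By uniform stability and precompactness of the orbit, the translates $T\mapsto x_{t+T}$, $t\ge0$, form a totally bounded set for the supremum norm on $[0,\infty)$. Fr\'echet's theorem \cite[Chapter 9]{Fink} states that such a function is of the form $x_t=\bar y(t)+o(1)$ with $\bar y$ almost periodic. Choose $t_k\to\infty$ with $\bar y(\cdot+t_k)\to\bar y$ uniformly. Then $\bar y(t)=\lim x_{t_k+t}=\varphi_t(\bar y(0))$, and we take $y(s)=\bar y(0)$.
\end{proof}

\begin{prop}\label{torus}
For Lebesgue almost every regular $s$, the point $\gamma(s)$ satisfies alternative {\rm(i)} of Theorem {\rm\ref{thmA}}.
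\end{prop}

\begin{proof}
\emph{Step 1: a group that preserves the order.} Let $s\in A$. By uniform stability,
\[
\sup_{t\ge0}d(x_t(s'),x_t(s))\to0\qquad\text{as }s'\to s .
\]
In particular $\omega_{s'}\subset\cS$ for $s'$ near $s$. So $A$ is an open set from which countably many points have been removed. The supremum of a real almost periodic function equals its upper limit at $+\infty$. Hence the function $t\mapsto\varphi_t(y(s))$ depends continuously on $s\in A$, in the supremum norm.

The Fourier exponents of these functions therefore generate a countable subgroup of $\R$. Let $G$ be its dual, a compact connected metrizable abelian group, and let $\iota:\R\to G$ be the canonical homomorphism. The image of every half-line under $\iota$ is dense. There is a continuous map $\Gamma:G\times A\to M$ with
\[
\Gamma(0,s)=y(s),\qquad \Gamma(g+\iota(t),s)=\varphi_t(\Gamma(g,s)).
\]
Given $g\in G$, choose $t_k\to\infty$ with $\iota(t_k)\to g$. Then $x_{t_k}(s)\to\Gamma(g,s)$ for all $s\in A$. So $\Gamma(g,\cdot)$ is the restriction of a limit curve. Since the order is closed and is preserved by the forward flow, for all $a\in G$ we have
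\begin{equation}\label{inv}
\Gamma(g,s)\le\Gamma(g',s')\iff\Gamma(g+a,s)\le\Gamma(g'+a,s').
\end{equation}
The same holds with equality in place of $\le$. Thus $\omega_s=\Gamma(G,s)$ is homeomorphic to $G/G_s$, where $G_s$ is the closed subgroup $\{a:\Gamma(a,s)=\Gamma(0,s)\}$, and the flow on it is translation by $\iota(t)$.

Each curve $\Gamma(g,\cdot)$ is differentiable almost everywhere. By Fubini's theorem, for almost every $s\in A$ the derivative $w(g)=\partial_s\Gamma(g,s)$ exists for Haar almost every $g$. We fix such an $s$. By \eqref{slide2} and (C3), both vectors $w(g)\pm c^{-1}f(\Gamma(g,s))$ lie in the cone. Their difference is spacelike, so they are linearly independent, and their mean $w(g)$ is timelike.

It suffices to show that $G/G_s$ is a torus. Its dimension is then at least $1$, because $\omega_s\subset\cS$. It is at most $n-1$, because $\omega_s$ has empty interior by Proposition \ref{basic}(c). Suppose that $G/G_s$ is not a torus.

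\medskip
\emph{Step 2: a direction of small displacements.} Enumerate the characters of $G$, and let $H_j$ be the common kernel of the first $j$ of them. The subgroups $H_j$ decrease to $\{0\}$, and each $G/H_j$ is a torus. Hence $H_j\not\subset G_s$. Choose $h_j\in H_j\setminus G_s$.

By the theorems of Lusin and Egorov, there is a compact set $B\subset G$ of positive measure on which $w$ is continuous and the difference quotients defining $w$ converge uniformly. As $h_j\to0$, the measure of $B\cap(B-h_j)$ tends to that of $B$. So there is $g_0\in B$ with $g_0+h_j\in B$ for infinitely many $j$. Pass to this subsequence and translate the first argument of $\Gamma$, so that $g_0=0$.

Put $y=\Gamma(0,s)$ and $y_j=\Gamma(h_j,s)$. Then $y_j\ne y$ and $y_j\to y$. We work in a neighborhood $U$ of $y$ as in (C3), with normal coordinates centered at $y$. Thus points are identified with vectors of $T_yM$, and $y=0$. Let $r_j$ be the Euclidean norm of $y_j$. After passing to a further subsequence,
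\[
y_j/r_j\to v\ne0 .
\]

\emph{Step 3: light signals do not detect $v$.} We claim the following. Let $q=\Gamma(g,s')\in U$ be a nonzero future null vector, and suppose that the orbit of $q$ crosses the light cone of $y$ transversally at $q$. Then
\begin{equation}\label{orth}
\langle q,v\rangle=0 .
\end{equation}

Consider the smooth function $\Omega(z,z')=\langle\exp_z^{-1}z',\exp_z^{-1}z'\rangle$. By the Gauss lemma, $d_z\Omega(y,q)=-2\langle q,\cdot\rangle$. By transversality, the equation $\Omega(z,\varphi_\theta(z'))=0$ has a smooth solution $\theta=F(z,z')$ for $(z,z')$ near $(y,q)$, with $F(y,q)=0$. The differential $d_zF(y,q)$ is a nonzero multiple of $\langle q,\cdot\rangle$.

Within a fixed small interval around $0$, the numbers $\theta$ with $z\le\varphi_\theta(z')$ are those on one side of $F(z,z')$. So $F$ is determined by the order, and \eqref{inv} gives
\[
F(\Gamma(a+b,s),q)=F(\Gamma(b,s),\Gamma(g-a,s'))\qquad\text{for $a,b$ near $0$}.
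\]
Set $\psi(a)=F(\Gamma(a,s),q)$. As $j\to\infty$, uniformly for $a\in H_j$,
\begin{align*}
\psi(a+h_j)-\psi(a)&=F(y_j,\Gamma(g-a,s'))-F(y,\Gamma(g-a,s'))\\
&=r_j\bigl(d_zF(y,q)v+o(1)\bigr).
\end{align*}
The left side has integral zero for the Haar measure of $H_j$. Hence $d_zF(y,q)v=0$, which is \eqref{orth}.

\medskip
\emph{Step 4: the contradiction.} Write $w=w(0)$, and fix $\kappa$ so large that $v+\kappa w$ is future timelike. Choose $\sigma_i$ with $s+\sigma_i\in A$ and $\sigma_i/r_i\to\kappa$, and put
\[
q_i(\theta)=\varphi_{r_i\theta}\bigl(\Gamma(h_i,s+\sigma_i)\bigr)=\Gamma\bigl(h_i+\iota(r_i\theta),s+\sigma_i\bigr).
\]
Since $h_i\in B$, we have $\Gamma(h_i,s+\sigma_i)=y_i+\sigma_iw+o(\sigma_i)$. Therefore
\[
q_i(\theta)/r_i\to u(\theta):=v+\kappa w+\theta f(y)
\]
in $C^1$ on bounded intervals. The quadratic polynomial $\langle u(\theta),u(\theta)\rangle$ is negative at $0$, and its leading coefficient is positive because $y\in\cS$. So it has two simple roots $\theta^-<0<\theta^+$, and $u(\theta^\pm)$ are nonzero future null vectors.

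For large $i$, the curve $q_i$ thus crosses the future light cone of $y$ transversally at parameters $\theta_i^\pm\to\theta^\pm$. Step 3 gives $\langle q_i(\theta_i^\pm),v\rangle=0$. Dividing by $r_i$ and passing to the limit, we obtain
\[
\langle v+\kappa w+\theta^\pm f(y),\,v\rangle=0 .
\]
Subtracting the two equations gives $\langle f(y),v\rangle=0$. Hence $\langle v,v\rangle+\kappa\langle w,v\rangle=0$. This holds for all large $\kappa$, so $\langle w,v\rangle=\langle v,v\rangle=0$. But the metric is positive definite on the orthogonal complement of the timelike vector $w$. Thus $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\mathcal R$ be the set of points $x$ whose forward orbit is uniformly stable and for which $\omega(x)\subset\cS$. As in Proposition \ref{stable}, such an orbit is asymptotic to an almost periodic orbit, and $\omega(x)$ is Lyapunov stable. Let $X$ be the set of points $x\notin\mathcal R$ with $\omega(x)\cap E=\emptyset$. Under (H3), let $X$ instead be the larger set of points $x\notin\mathcal R$ with $\omega(x)\cap\cS\ne\emptyset$. The sets $\mathcal R$ and $X$ are Borel.

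By Lemma \ref{key} and Proposition \ref{stable}, $X$ meets every smooth timelike curve in a countable set. Cover $M$ by countably many charts whose first coordinate lines are timelike. The theorems of Fubini and of Kuratowski--Ulam show that $X$ is null and meagre.

The points of $\mathcal R$ that satisfy (i) form the projection of a Borel set of quadruples $(x,k,\alpha,h)$. This projection is analytic, hence Lebesgue measurable. By Proposition \ref{torus} and Fubini's theorem, it contains almost every point of $\mathcal R$.

If $x\notin\mathcal R\cup X$, then (ii) holds. Under (H3), moreover, $\omega(x)\cap\cS=\emptyset$. In that case each nonconstant orbit in $\omega(x)$, or its reverse, is conal. By (C4) it converges to an equilibrium at both ends. By Proposition \ref{basic}(c) and (C2) it traces a null geodesic. This is (ii$'$). Finally, (i) and (ii) exclude each other, since the minimal set in (i) contains no equilibrium.
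\end{proof}

\section{Proof of Lemma \ref{key}}

We first rule out timelike jumps of limit curves.

\begin{lem}\label{timelike}
For all but countably many $s\in(-1,1)$, there are no limit curves $\eta_1,\eta_2$ with $\eta_1(s-)\ll\eta_2(s+)$.
\end{lem}

\begin{proof}
Fix a countable dense subset of $M$. If such curves exist at $s$, choose a point $z(s)$ of this subset with $\eta_1(s-)\ll z(s)\ll\eta_2(s+)$. By (C1), for each $s'>s$ some point of $\omega_{s'}$ is $\gg z(s)$, and for each $s'<s$ some point of $\omega_{s'}$ is $\ll z(s)$. If $z(s_1)=z(s_2)$ and $s_1<s'<s_2$, then $\omega_{s'}$ contains two points related by $\ll$. This contradicts Proposition \ref{basic}(c). So $s\mapsto z(s)$ is injective.
\end{proof}

Null jumps are not seen by this argument. To detect them, we define for $s<s'$ the \emph{sliding times}
\begin{multline*}
\tau^\pm(s,s')=\sup\bigl\{\tau\ge0:\ \text{for some $t\ge\tau$,}\\
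x_t(s)\le x_{t\pm\theta}(s')\ \text{for all }\theta\in[0,\tau]\bigr\}.
\end{multline*}
If these relations hold at one time $t$, they hold at all later times. By \eqref{slide}, $\tau^\pm(s,s')\in(0,\infty]$. Both functions are nonincreasing in $s$.

\begin{lem}\label{null}
For all but countably many $s\in(-1,1)$, the following holds. If a limit curve $\eta$ is discontinuous at $s$, then neither $\eta(s-)$ nor $\eta(s+)$ belongs to $\cS$.
\end{lem}

\begin{proof}
It is enough to treat $\eta(s+)$, since replacing $C_M$ by $-C_M$ and $s$ by $-s$ exchanges the two cases. We discard the countably many points $s$ at which one of the monotone functions $\tau^\pm(\cdot,s')$, with $s'>s$ rational, is discontinuous.

Let $\eta=\lim x_{t_k}$, $a=\eta(s-)$ and $b=\eta(s+)$. Suppose that $a\ne b$ and $b\in\cS$. Take $U$ and $\theta_0$ from Proposition \ref{basic}(b), with $p=b$. Then $b\not\le\varphi_{\pm\theta_0}(b)$. Since the order is closed, there is a rational $s'>s$ such that $q=\eta(s')$ satisfies
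\begin{equation}\label{far}
q\in U,\qquad b\not\le\varphi_{\pm\theta_0}(q).
\end{equation}
Write $\tau^\pm=\tau^\pm(s,s')$.

Let $0\le\theta<\tau^+$. By continuity, $\theta<\tau^+(s_1,s')$ for all $s_1>s$ close to $s$. Thus $\eta(s_1)\le\varphi_\theta(q)$, and letting $s_1\downarrow s$ gives $b\le\varphi_\theta(q)$. By \eqref{far} and closedness,
\[
0<\tau^+<\theta_0,\qquad b\le\varphi_{\tau^+}(q).
\]

We claim that $a\not\ll\varphi_{\tau^+}(q)$. Otherwise there is $\varepsilon\in(0,\tau^+)$ such that $a\ll\varphi_\theta(q)$ whenever $|\theta-\tau^+|\le\varepsilon$. Take any $s_1<s$. Since $\eta(s_1)\le a$, (C1) and compactness give, for large $k$,
\[
x_{t_k}(s_1)\ll x_{t_k+\theta}(s')\qquad\text{for all }\theta\in[\tau^+-\varepsilon,\tau^++\varepsilon].
\]
By the definition of $\tau^+$, for large $k$ we also have
\[
x_{t_k}(s_1)\le x_{t_k}(s)\le x_{t_k+\theta}(s')\qquad\text{for all }\theta\in[0,\tau^+-\varepsilon].
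\]
Hence $\tau^+(s_1,s')\ge\tau^++\varepsilon$ for every $s_1<s$. This contradicts continuity at $s$ and proves the claim.

The same argument gives $0<\tau^-<\theta_0$, $b\le\varphi_{-\tau^-}(q)$ and $a\not\ll\varphi_{-\tau^-}(q)$. By (C2), the points $\varphi_{\tau^+}(q)$ and $\varphi_{-\tau^-}(q)$ are ordered. This contradicts the choice of $U$ and $\theta_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\cS_1\subset\cS_2\subset\cdots$ be compact sets whose interiors exhaust $\cS$, and put $A_m=\{s:\omega_s\subset\cS_m\}$. Let $Z$ consist of $\pm1$, the exceptional points of Lemmas \ref{timelike} and \ref{null}, and, for each $m$, the points of $A_m$ that are not limits of points of $A_m$ from the right. This set is countable.

Let $s\notin Z$, and suppose that a limit curve $\eta$ with $\eta(s)\in\cS$ is discontinuous at $s$. By Lemma \ref{null}, the points $a=\eta(s-)$ and $b=\eta(s+)$ lie outside $\cS$.

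Suppose first that $\omega_s\cap E=\emptyset$. By Proposition \ref{basic}(a), $s\in A_m$ for some $m$. Choose $s_i\in A_m$ with $s_i>s$ and $s_i\to s$. Then $b=\lim\eta(s_i)\in\cS_m$, a contradiction.

Suppose now that (H3) holds, and let $\theta>0$. By Proposition \ref{basic}(a), the points $a$ and $\varphi_\theta(a)$ are ordered; call the smaller one $a'$. Likewise, let $b'$ be the larger of $b$ and $\varphi_\theta(b)$. Both $\eta$ and $\varphi_\theta\circ\eta$ are limit curves, so $a'\not\ll b'$ by Lemma \ref{timelike}. The interval $[a',b']$ contains $\eta(s)$ and $\varphi_\theta(\eta(s))$, and by (H3) these two points are ordered. For small $\theta$ this contradicts Proposition \ref{basic}(b).
\end{proof}

\begin{rmk}
The Lorentz metric itself is used only in Proposition \ref{torus}. Properties (C1)--(C4) and (H3) also hold for a constant solid strictly convex cone in $\R^n$, with straight lines as geodesics. So the almost periodic version of Theorem \ref{thmA}, with alternative (ii$'$), is valid for every such cone.
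\end{rmk}

\section{Proof of Theorem \ref{thmB}}

In this section $x\le y$ means $y-x\in C$, and $f$ is the vector field. Every bounded set lies in an order interval, and so has a bounded forward orbit. Put
\[
\varrho(y,y')=\limsup_{T\to\infty}\frac1T\int_0^T|\varphi_t(y)-\varphi_t(y')|\,dt .
\]

\begin{lem}\label{criterion}
Let $\mu$ be a compactly supported ergodic probability measure such that
\begin{equation}\label{mean}
(\mu\otimes\mu)\{\varrho<\varepsilon\}>0\qquad\text{for every }\varepsilon>0 .
\end{equation}
Then $\mu$ has discrete spectrum.
\end{lem}

\begin{proof}
Let $u$ be a bounded real Lipschitz function. Write $u=u_1+u_2$ in $L^2(\mu)$, with $u_1$ in the closed span of the eigenfunctions and $u_2$ orthogonal to it. Let $\mathbb E$ denote conditional expectation on the invariant sets of the product flow. By the Koopman--von Neumann theorem, $\mathbb E(u_2\otimes g)=\mathbb E(g\otimes u_2)=0$ for all $g\in L^2(\mu)$. By ergodicity, $\mathbb E(g\otimes1)=\mathbb E(1\otimes g)=\int g\,d\mu$ for $g\in L^1(\mu)$. Hence
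\[
\mathbb E\bigl[(u\otimes1-1\otimes u)^2\bigr]=2\|u\|_2^2-2\,\mathbb E(u_1\otimes u_1)\ge2\|u\|_2^2-2\|u_1\|_2^2=2\|u_2\|_2^2 .
\]
By Birkhoff's theorem, the left side is at most $2\|u\|_\infty\operatorname{Lip}(u)\,\varrho$ almost everywhere. So \eqref{mean} forces $u_2=0$. Such functions $u$ are dense in $L^2(\mu)$.
\end{proof}

Fix $e\in\Int C$ and a closed ball $D$. Let $K$ be the closure of the forward orbit of $D+[-1,1]e$, and choose $c>0$ with $\pm f(x)\le ce$ on $K$. Let $\cH$ be the set of nondecreasing right-continuous curves $\eta:(-1,1)\to K$ such that
\begin{equation}\label{slide3}
\eta(s-c\theta)\le\varphi_\theta(\eta(s))\le\eta(s+c\theta)\qquad\text{for }\theta\ge0,\ |s|+c\theta<1 .
\end{equation}
It contains the segments $s\mapsto z+se$ with $z\in D$. By Helly's theorem it is compact in $L^1$. By monotonicity, $\eta\mapsto\varphi_t\circ\eta$ is a continuous semiflow on $\cH$. If $\bQ$ is an ergodic probability measure on $\cH$, then the law $\mu_{\bQ,s}$ of $\eta(s)$ is an ergodic measure for $\varphi_t$.

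An order interval may now have empty interior, so we must keep track of the faces of $C$. For $v\in C$, let
\[
V(v)=\bigcup_{r>0}[-rv,rv].
\]
This is the linear span of the smallest face containing $v$, and its dimension is a Borel function of $v$. We need three elementary properties. The set $[-v,v]$ is a neighborhood of $0$ in $V(v)$. The affine hull of $[a,b]$ is $a+V(b-a)$. If $v'\in C\cap V(v)$, then $V(v')\subset V(v)$.

\begin{prop}\label{flat}
Let $\bQ$ be an ergodic probability measure on $\cH$. For all but countably many $s$, the measure $\mu_{\bQ,s}$ satisfies \eqref{mean}.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $s$.} For $a<b$ put $V_\eta(a,b)=V(\eta(b)-\eta(a))$. The map $\varphi_t$ sends $[\eta(a),\eta(b)]$ continuously and injectively into $[\varphi_t(\eta(a)),\varphi_t(\eta(b))]$. By invariance of domain, $\dim V_\eta(a,b)$ is nondecreasing along the semiflow. It is therefore equal to a constant $m(a,b)$ for $\bQ$-almost every $\eta$. This constant is nondecreasing under inclusion of intervals.

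Let $m(s)=\lim_{\delta\downarrow0}m(s-\delta,s+\delta)$. All but countably many $s$ are limits, from both sides, of points $s'$ with $m(s')=m(s)$. For such an $s$ we have $m(s-\delta,s)\ge m(s)$ and $m(s,s+\delta)\ge m(s)$ for all $\delta$. Hence there is $\delta_0>0$ with $|s|+2\delta_0<1$ and
\begin{equation}\label{dim}
m(s-\delta,s)=m(s,s+\delta)=m(s-\delta,s+\delta)=m(s)\qquad(0<\delta\le2\delta_0).
\end{equation}
Let $\lambda$ be a linear functional with $\lambda(v)\ge|v|$ on $C$. The function $s\mapsto\int\lambda(\eta(s))\,d\bQ$ is monotone. After discarding its points of discontinuity, we also have
\begin{equation}\label{cont}
\Delta(\delta):=\int\lambda\bigl(\eta(s+\delta)-\eta(s-\delta)\bigr)\,d\bQ\to0\qquad\text{as }\delta\downarrow0 .
\end{equation}
Fix such an $s$, and write $\mu=\mu_{\bQ,s}$.

\medskip
\emph{Step 2: the support of $\mu$ lies in a translate of the span of one face.} Put $V_\eta=V_\eta(s-2\delta_0,s+2\delta_0)$ and $L_\eta=\eta(s)+V_\eta$, and let $\theta_0=\delta_0/c$. By \eqref{slide3}, for $0\le\theta\le\theta_0$ and $|s'-s|\le\delta_0$,
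\begin{equation}\label{inL}
\varphi_\theta(\eta(s'))\in[\eta(s-2\delta_0),\eta(s+2\delta_0)]\subset L_\eta .
\end{equation}
Let $\eta'=\varphi_{\theta_0}\circ\eta$. Then $\eta'(s+\delta_0)-\eta'(s-\delta_0)\in C\cap V_\eta$. So $V_{\eta'}(s-\delta_0,s+\delta_0)$ is contained in $V_\eta$, as well as in $V_{\eta'}$. By \eqref{dim}, these three spaces almost surely have the same dimension. Hence $V_{\eta'}=V_\eta$, and $L_{\eta'}=L_\eta$ by \eqref{inL}.

By iteration and \eqref{inL}, the whole forward orbit of $\eta(s)$ almost surely lies in $L_\eta$. By ergodicity, this orbit is almost surely dense in $\operatorname{supp}\mu$. Thus $\eta(s)\in\operatorname{supp}\mu\subset L_\eta$ for almost every $\eta$.

\medskip
\emph{Step 3: trapping.} Fix $\delta\le\delta_0$, and put $v_+=\eta(s+\delta)-\eta(s)$ and $v_-=\eta(s)-\eta(s-\delta)$. By \eqref{dim}, almost surely $V(v_+)=V(v_-)=V_\eta$. The interval $I=[\eta(s-\delta),\eta(s+\delta)]$ contains
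\[
\eta(s)+\bigl([-v_+,v_+]\cap[-v_-,v_-]\bigr),
\]
which is a neighborhood of $\eta(s)$ in $L_\eta$. By Step 2, $\mu(I)>0$.

For $y,y'\in I$, monotonicity gives
\[
|\varphi_t(y)-\varphi_t(y')|\le2\lambda\bigl(\varphi_t(\eta(s+\delta))-\varphi_t(\eta(s-\delta))\bigr).
\]
By Birkhoff's theorem, for almost every $\eta$ we get $\varrho\le2\Delta(\delta)$ on $I\times I$. In view of \eqref{cont}, this proves \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\mathcal G$ be the Borel set of points whose time averages converge to an ergodic measure satisfying \eqref{mean}. By Lemma \ref{criterion}, it suffices to show that every natural measure $\mu$ gives full mass to $\mathcal G$.

Suppose first that the initial measure is the law $\nu_D$ of $z+se$, with $z$ uniform in a ball $D$ and $s$ uniform in $(-1,1)$. Consider the law on $\cH$ of the random segment $s\mapsto z+se$. Along a subsequence of $T_k$, its time averages converge to an invariant probability measure on $\cH$. Let $\pi$ be the ergodic decomposition of this measure. The map $\eta\mapsto\frac12\int_{-1}^1\delta_{\eta(s)}\,ds$ is continuous on $\cH$, so
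\[
\mu=\int\frac12\int_{-1}^1\mu_{\bQ,s}\,ds\,d\pi(\bQ).
\]
Proposition \ref{flat} gives $\mu(\mathcal G)=1$.

A general absolutely continuous $\nu$ is a countable sum of measures $\nu_j\le c_j\nu_{D_j}$, for suitable balls $D_j$ and constants $c_j$. Pass to a subsequence of $T_k$ along which the time averages of all $\nu_j$ and all $\nu_{D_j}$ converge, to $\mu_j$ and $\mu_j'$ respectively. Then $\mu=\sum_j\mu_j$ and $\mu_j\le c_j\mu_j'$. Each $\mu_j'$ is carried by $\mathcal G$, and hence so is $\mu$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The causal order of a space-time}

Property (C1) and the first sentence of (C2) are standard; see \cite[Proposition 10.46 and Chapter 14]{ON}. For the second sentence of (C2), fix a conal curve from $a$ to $b$ and prolong it by a conal curve to $q_i$. Both prolongations trace null geodesics with a common initial arc. So $q_1$ and $q_2$ lie on one null geodesic.

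For (C3), take an order convex neighborhood of the given point $x$ inside a small convex normal neighborhood, and points $p\ll x\ll q$ in it. The set $U=\{z:p\ll z\ll q\}$ is open and order convex. Conal curves between points of $U$ stay in the normal neighborhood. There the causal relation is described by the exponential map \cite[Lemma 14.2]{ON}, and two points are joined by only one geodesic.

For (C4), note that every point has an order convex neighborhood with a bounded coordinate function $\ell$ such that $d\ell(v)\ge|v|$ on the cones. A conal curve meets this neighborhood in a single arc, whose length is at most the oscillation of $\ell$. Finitely many such neighborhoods cover a compact set.

Finally, the quasi-closedness assumed in \cite{NW} is equivalent to closedness on a space-time. Indeed, if $x_k\le y_k$, then $x_k\ll y_k'$ for points $y_k'$ arbitrarily close to $y_k$.

\subsection{Examples}

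Let $\Sigma$ be a connected complete Riemannian manifold, and let $M=\R\times\Sigma$ carry the metric $-dr^2+g_\Sigma$. Then $(r,p)\le(r',p')$ if and only if $r'-r\ge d_\Sigma(p,p')$, so (H1) holds. Hypothesis (H2) follows from precompactness of the individual forward orbits. Hypothesis (H3) holds when minimizing geodesics of $\Sigma$ are unique. This covers Minkowski space and the quadratic cone fields of \cite{MS}, for which $\Sigma$ is a rescaled copy of $SL_m(\R)/SO_m$.

\emph{Tori.} If the flow of a vector field $Y$ on $\Sigma$ is non-expansive, then the flow of $(0,Y)$ is DP. Linear flows on $\Sigma=\T^{n-1}$ realize alternative (i) for every $1\le k\le n-1$. Rotations of $\Sigma=\mathbb C^k$ realize $k$-tori in Minkowski space, and show that the components in Theorem \ref{thmB} need not be equilibria.

\emph{The exceptional set.} We adapt a construction of Smale \cite{Sm}. Let $Y$ be any smooth compactly supported vector field on $\Sigma=\R^{n-1}$. Let $\chi:\R\to[0,1]$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. Consider
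\[
\dot r=a(r),\qquad \dot p=-p+\chi(r)Y(p).
\]
Choose $a$ smooth and odd, with $a(r)<0$ for large $r$, with $a'\ge-1$ everywhere, and with $a'\ge\|DY\|_\infty+\|\chi'\|_\infty\|Y\|_\infty$ on $[-1,1]$. The linearized equation preserves the inequality $|\delta p|\le\delta r$, and forward orbits are bounded. On the invariant hyperplane $r=0$ the vector field is $-p+Y(p)$, which is arbitrary on any given ball.

\emph{Global orderability.} The unit tangent bundle of a closed hyperbolic surface is a quotient of $PSL_2(\R)$. It carries the time-oriented Lorentz metric given by the Killing form. The geodesic flow preserves this metric and its time orientation, so it is DP. It has no equilibria and almost every orbit is dense, so neither alternative of Theorem \ref{thmA} holds.

\end{document}
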